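\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}

\title[Hardy inequalities via Schur's test]
{Trace Hardy and Hardy's inequalities for the Ornstein--Uhlenbeck
operator via Schur's test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the sharp Hardy inequality and the general trace
Hardy inequality of Ganguly, Manna and Thangavelu for fractional powers of
the Ornstein--Uhlenbeck operator. Hardy's inequality follows by applying
Schur's test to the inverse operator, whose action on the extremal function
is found by one change of variable. The argument covers all orders
$0<s<n/2+1$ and determines every case of equality. The same ingredients give
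the trace inequality. We also correct some details of the original
statements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

Few inequalities have been carried to as many settings as Hardy's. In its
most familiar form it states that
$$\int_{\R^n}|\nabla f|^2dx\ge\frac{(n-2)^2}{4}\int_{\R^n}
\frac{f(x)^2}{|x|^2}\,dx,\qquad f\in C_0^\infty(\R^n),\ n\ge3 .$$
There is a sharp analogue for $(-\Delta)^s$ with the weight $|x|^{-2s}$,
for which Frank, Lieb and Seiringer \cite{FLS} found a ground state
representation. There is also a version with a non-homogeneous weight,
$$\langle(-\Delta)^sf,f\rangle\ge(2\rho)^{2s}
\frac{\Gamma(n/2+s)}{\Gamma(n/2-s)}
\int_{\R^n}\frac{f(x)^2}{(\rho^2+|x|^2)^{2s}}\,dx,\qquad 0<s<n/2,\ \rho>0,$$
in which equality holds for $f=(\rho^2+|x|^2)^{s-n/2}$.

Inequalities of the second kind have been extended to conformally invariant
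fractional powers in two ways. Roncal and Thangavelu \cite{RT1}, on the
Heisenberg group, and Ciaurri, Roncal and Thangavelu \cite{CRT}, for Laguerre
and Hermite operators, used ground state representations. The other way, taken
in \cite{RT2}, passes through a trace Hardy inequality for an extension problem
of the type introduced in \cite{CS,FGMT}. Ganguly, Manna and Thangavelu
\cite{GMT} followed the latter route for the Ornstein--Uhlenbeck operator.
Our purpose is to prove their two main inequalities by simpler means.

Let $d\gamma=\pi^{-n/2}e^{-|x|^2}dx$. All functions are real valued, and
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer from now on to $L^2(\gamma)$.
Put $L=-\Delta+2x\cdot\nabla+n$ and $U=\frac12L$, and let $A=\kappa L$, with
$\kappa=1$ or $\frac12$, stand for either of them. The normalised Hermite
polynomials $H_\alpha$ form an orthonormal basis, and
$AH_\alpha=\lambda_\alpha H_\alpha$ with $\lambda_\alpha=\kappa(2|\alpha|+n)$.
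The fractional powers in question are
$$A_s=m_s(A),\qquad
m_s(\lambda)=2^s\,\frac{\Gamma\big(\frac{\lambda+1+s}{2}\big)}
{\Gamma\big(\frac{\lambda+1-s}{2}\big)},\qquad s>0,\ \lambda>s-1 .$$
For any $f\in L^2(\gamma)$ we read $\langle A_sf,f\rangle$ as
$\sum_\alpha m_s(\lambda_\alpha)\langle f,H_\alpha\rangle^2\in[0,\infty]$.
For $0<s<1$ and a function $u(x,r)$ on $\R^n\times[0,\infty)$ we set
$d_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$ and
$$a_s(A,u)^2=\int_0^\infty\!\!\int_{\R^n}\Big(\kappa|\nabla_xu|^2
+(\partial_ru)^2+\big(\kappa n+\tfrac14r^2\big)u^2\Big)r^{1-2s}\,d\gamma\,dr .$$

\begin{thm}[General trace Hardy inequality]\label{trace}
Let $0<s<1$, let $A$ be $L$ or $U$, and let $\phi$ be a function in the domain
of $A_s$ with $\phi>0$ almost everywhere. If
$u\in C^1([0,\infty),C_b^1(\R^n))$ and $f=u(\cdot,0)$, then
$$a_s(A,u)^2\ \ge\ d_s\langle A_sf,f\rangle\ \ge\
d_s\int_{\R^n}f^2\,\frac{A_s\phi}{\phi}\,d\gamma$$
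whenever the last integral is defined in $[-\infty,\infty]$.
\end{thm}

In the next statement $K_\mu$ is the Macdonald function.

\begin{thm}[Hardy's inequality for $U_s$]\label{hardy}
Let $0<s<n/2+1$ and $\rho>0$. Put
$$\mu_\pm=\frac{n\pm2s}{4},\qquad
w_s(t)=\frac{K_{\mu_+}(t/2)}{K_{\mu_-}(t/2)} .$$
Then $w_s>1$, and every $f\in L^2(\gamma)$ satisfies
$$\langle U_sf,f\rangle\ge(2\rho)^s
\frac{\Gamma\big(\frac{n/2+1+s}{2}\big)}{\Gamma\big(\frac{n/2+1-s}{2}\big)}
\int_{\R^n}\frac{f(x)^2}{(\rho+|x|^2)^s}\,w_s(\rho+|x|^2)\,d\gamma(x).$$
The inequality is sharp. Equality holds precisely for the multiples of
$$e^{|x|^2/2}(\rho+|x|^2)^{-\mu_-}K_{\mu_-}\big((\rho+|x|^2)/2\big).$$
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{GMT}, with the same constants. There
the second theorem is restricted to $0<s<1$, and uniqueness of the extremal is
not asserted. Four details of the original statements need correction: the
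formula for $w_s$, the formula for the extremal, the requirement that $\phi$
have a fixed sign, and the coefficient $\kappa n$ when $A=L$.
Section~\ref{compare} shows that these changes are necessary.

In \cite{GMT} one first solves an extension problem, expands the solution with
the help of results of Cowling and Haagerup \cite{CH}, and finds its Neumann
data. One then proves the trace inequality, and finally builds the extremal as
a Laguerre series, which is summed by a Fourier integral. Our proof of
Theorem~\ref{hardy} uses none of these steps, and it also avoids the
hypersingular integrals of \cite{RT1,CRT}. We work with $U_s^{-1}$, which is
an integral of the Mehler semigroup against a positive function. Every
computation is then a substitution in a positive integral, and Schur's test
gives the inequality. This is also why the restriction $s<1$ disappears. For
Theorem~\ref{trace} we need only one more lemma, on a function of one variable.

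Several of the ideas have earlier sources. The Macdonald functions in
Theorem~\ref{hardy} and the relation in Proposition~\ref{ground} occur, in the
radial Laguerre setting, in \cite{CRT}. Bogdan, Dyda and Kim \cite{BDK} obtain
Hardy weights by integrating a heat kernel in time. The closest work in method
is that of Garofalo and Tralli. They represent the inverse of the conformal
fractional sublaplacian by a modified heat flow \cite{GT1}, and they prove the
counterpart of Proposition~\ref{ground} on groups of Heisenberg type from the
semigroup law \cite{GT2}, for $0<s<1$ and starting from the hypersingular
formula. Lemma~\ref{conv} is the inverse Laplace transform of a symmetry used
in \cite{CH}, namely Kummer's transformation. Schur's test is a familiar tool
for Hardy inequalities, see for instance \cite{FM}. The two halves of the proof
of Theorem~\ref{trace} follow standard patterns: a mode by mode energy
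estimate as in \cite{FGMT}, and an approximation of the generator as in
\cite{F,BDK}. Our contribution is the short route through these ideas.

The paper is arranged as follows. Section~\ref{tools} contains three elementary
lemmas. In Section~\ref{proofs} we prove Theorem~\ref{hardy} and then,
independently of it, Theorem~\ref{trace}. Section~\ref{compare}, which the
proofs do not use, compares our statements with those of \cite{GMT}.

\section{The Mehler semigroup and fractional powers}\label{tools}

\subsection{The inverse of the fractional power}
By Mehler's formula (see \cite{U}), the kernel of $e^{-tU}$ with respect to
$\gamma$ is the positive symmetric function
\begin{equation}\label{mehler}
p_t(x,y)=(2\sinh t)^{-n/2}\exp\Big(\frac{x\cdot y}{\sinh t}
-\frac{\coth t-1}{2}\,(|x|^2+|y|^2)\Big).
\end{equation}
The semigroup law gives $e^{-tU}p_\tau(\cdot,0)=p_{t+\tau}(\cdot,0)$. The
kernel of $e^{-tL}$ is $p_{2t}$.

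\begin{lem}\label{beta}
For $s>0$ and $\lambda>s-1$,
$$\int_0^\infty(\sinh t)^{s-1}e^{-\lambda t}\,dt=\frac{\Gamma(s)}{m_s(\lambda)} .$$
\end{lem}

\begin{proof}
With $v=e^{-2t}$ the left side becomes the beta integral
$2^{-s}\int_0^1v^{(\lambda+1-s)/2-1}(1-v)^{s-1}dv$.
\end{proof}

Since $\|e^{-tU}\|=e^{-nt/2}$, it follows that for $0<s<n/2+1$
\begin{equation}\label{inverse}
U_s^{-1}=\frac1{\Gamma(s)}\int_0^\infty(\sinh t)^{s-1}e^{-tU}\,dt,
\end{equation}
the integral converging in operator norm. Thus $U_s^{-1}$ is bounded and has a
symmetric, strictly positive kernel $G_s(x,y)$.

\subsection{A convolution identity and Schur's test}
For $\sigma\in\R$, $t>0$ and $\delta\ge0$ let
$$k_\sigma(t,\delta)=(\sinh t)^{-1-\sigma}e^{-\delta\coth t}.$$

\begin{lem}\label{conv}
For $s,t,\delta>0$,
$$\int_0^t\big(\sinh(t-\tau)\big)^{s-1}k_s(\tau,\delta)\,d\tau
=\Gamma(s)\,\delta^{-s}\,k_{-s}(t,\delta).$$
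\end{lem}

\begin{proof}
Put $v=\coth\tau-\coth t$. Then $\sinh(t-\tau)=v\sinh t\,\sinh\tau$ and
$dv=-(\sinh\tau)^{-2}d\tau$, so the integral equals
$(\sinh t)^{s-1}e^{-\delta\coth t}\int_0^\infty v^{s-1}e^{-\delta v}dv$.
\end{proof}

\begin{lem}[Schur's test]\label{schur}
Let $T$ be a bounded operator on $L^2(\gamma)$ with a symmetric kernel
$T(x,y)\ge0$. Let $h,\psi\in L^2(\gamma)$, with $\psi>0$ and
$h^2\,T\psi/\psi$ integrable. Then
\begin{multline*}
\int_{\R^n}h^2\,\frac{T\psi}{\psi}\,d\gamma-\langle Th,h\rangle\\
=\frac12\iint T(x,y)\psi(x)\psi(y)
\Big(\frac{h(x)}{\psi(x)}-\frac{h(y)}{\psi(y)}\Big)^2d\gamma(x)\,d\gamma(y)\ge0 .
\end{multline*}
\end{lem}

\begin{proof}
Expand the square and use the symmetry of the kernel. All three resulting
integrals converge absolutely.
\end{proof}

\section{Hardy and trace Hardy inequalities}\label{proofs}

\subsection{Hardy's inequality from Schur's test}
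Fix $0<s<n/2+1$ and $\rho>0$, so that $\mu_+>|\mu_-|$ and $\mu_->-\frac12$. We
use the classical formulas \cite[10.32.8, 10.32.9]{DLMF}
\begin{equation}\label{K}
\begin{split}
K_\mu(z)&=\frac{\sqrt\pi\,(z/2)^\mu}{\Gamma(\mu+\frac12)}
\int_1^\infty(b^2-1)^{\mu-1/2}e^{-zb}\,db\\
&=\int_0^\infty e^{-z\cosh v}\cosh(\mu v)\,dv,\qquad z>0,\ \mu>-\tfrac12,
\end{split}
\end{equation}
and the expansion \cite[10.40.2]{DLMF}
\begin{equation}\label{Kinfty}
K_\mu(z)=\sqrt{\frac{\pi}{2z}}\,e^{-z}
\Big(1+\frac{4\mu^2-1}{8z}+O(z^{-2})\Big),\qquad z\to\infty .
\end{equation}
The second integral in \eqref{K} shows that $w_s>1$, and \eqref{Kinfty} shows
that $w_s$ is bounded on $[\rho,\infty)$. Define
$$\phi_{\pm s}(x)=\int_0^\infty k_{\pm s}(t,\rho/2)\,p_t(x,0)\,dt .$$

\begin{prop}\label{ground}
The functions $\phi_{\pm s}$ are positive and bounded. With
$z=(\rho+|x|^2)/2$ they are given by
\begin{equation}\label{explicit}
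\phi_{\pm s}(x)=\frac{\Gamma(\mu_\pm+\frac12)}{2^{n/2}\sqrt\pi}\,
e^{|x|^2/2}(z/2)^{-\mu_\pm}K_{\mu_\pm}(z).
\end{equation}
Moreover, $U_s^{-1}\phi_s=(\rho/2)^{-s}\phi_{-s}$.
\end{prop}

\begin{proof}
Insert \eqref{mehler} and put $b=\coth t$, so that $(\sinh t)^{-2}=b^2-1$.
This gives
$$\phi_{\pm s}(x)=2^{-n/2}e^{|x|^2/2}
\int_1^\infty(b^2-1)^{\mu_\pm-1/2}e^{-zb}\,db,$$
which is \eqref{explicit} by \eqref{K}. Boundedness follows from
$e^{|x|^2/2}e^{-zb}\le e^{-\rho b/2}$. Next, by \eqref{inverse}, the semigroup
law, Tonelli's theorem and Lemma~\ref{conv},
\begin{align*}
U_s^{-1}\phi_s(x)&=\frac1{\Gamma(s)}\int_0^\infty
\Big(\int_0^t\big(\sinh(t-\tau)\big)^{s-1}k_s(\tau,\rho/2)\,d\tau\Big)p_t(x,0)\,dt\\
&=(\rho/2)^{-s}\phi_{-s}(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Put $\phi=\phi_{-s}$ and $\psi=(\rho/2)^s\phi_s$, so that $U_s^{-1}\psi=\phi$.
By \eqref{explicit}, $\phi$ is a multiple of the function in the theorem, and
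$$V(x):=\frac{\psi(x)}{\phi(x)}=(2\rho)^s
\frac{\Gamma(\mu_++\frac12)}{\Gamma(\mu_-+\frac12)}\,
\frac{w_s(\rho+|x|^2)}{(\rho+|x|^2)^s}$$
is the weight in the theorem. It is bounded, so we may assume that
$\langle U_sf,f\rangle<\infty$. Then
$$\big\|U_s^{1/2}f-U_s^{-1/2}(Vf)\big\|^2
=\langle U_sf,f\rangle-2\int_{\R^n}Vf^2d\gamma+\langle U_s^{-1}(Vf),Vf\rangle .$$
Lemma~\ref{schur}, with $T=U_s^{-1}$ and $h=Vf$, evaluates
$\int Vf^2d\gamma-\langle U_s^{-1}(Vf),Vf\rangle$. Adding the two identities,
we obtain
\begin{multline*}
\langle U_sf,f\rangle-\int_{\R^n}Vf^2d\gamma
=\big\|U_s^{1/2}f-U_s^{-1/2}(Vf)\big\|^2\\
+\frac12\iint G_s(x,y)\psi(x)\psi(y)
\Big(\frac{f(x)}{\phi(x)}-\frac{f(y)}{\phi(y)}\Big)^2d\gamma(x)\,d\gamma(y).
\end{multline*}
This proves the inequality. Since $G_s>0$, equality forces $f/\phi$ to be
constant. Conversely, if $f/\phi$ is constant then $U_sf=Vf$, and both terms on
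the right vanish.
\end{proof}

\subsection{Trace Hardy inequality}
Now let $0<s<1$ and $\lambda>0$, and define
\begin{equation}\label{theta1}
\theta(r)=\theta_{s,\lambda}(r)=\frac{m_s(\lambda)}{\Gamma(s)}
\int_0^\infty k_{-s}(t,r^2/4)\,e^{-\lambda t}\,dt,\qquad r\ge0 .
\end{equation}
This function is positive and continuous, it is smooth for $r>0$, and
$\theta(0)=1$ by Lemma~\ref{beta}. Taking Laplace transforms in
Lemma~\ref{conv} and using Lemma~\ref{beta}, we also have
\begin{equation}\label{theta2}
\theta_{s,\lambda}(r)=\frac{(r/2)^{2s}}{\Gamma(s)}
\int_0^\infty k_s(t,r^2/4)\,e^{-\lambda t}\,dt,\qquad r>0 .
\end{equation}

\begin{lem}\label{ode}
The function $N(r)=-r^{1-2s}\theta'(r)$ is positive, satisfies
$N'=-r^{1-2s}(\lambda+r^2/4)\theta$, and increases to $d_sm_s(\lambda)$ as
$r\downarrow0$.
\end{lem}

\begin{proof}
Write $k=k_{-s}(t,r^2/4)$ and $c=\coth t$. Then $\partial_rk=-\frac12rck$ and
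$$r^{2s-1}\partial_r\big(r^{1-2s}\partial_rk\big)
=\big((s-1)c+\tfrac14r^2c^2\big)k=\partial_tk+\tfrac14r^2k .$$
Insert this in \eqref{theta1} and integrate by parts in $t$; there are no
boundary terms when $r>0$. This gives the formula for $N'$, so $N$ is
decreasing. Since $\coth t=1+e^{-t}/\sinh t$, we also have
$\partial_rk=-\frac12r\big(k+e^{-t}k_{1-s}(t,r^2/4)\big)$. Hence, by
\eqref{theta1} and by \eqref{theta2} with $(1-s,\lambda+1)$ in place of
$(s,\lambda)$,
$$N(r)=\tfrac12r^{2-2s}\theta_{s,\lambda}(r)
+d_sm_s(\lambda)\,\theta_{1-s,\lambda+1}(r).$$
This is positive and tends to $d_sm_s(\lambda)$ as $r\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
For $g\in C^1[0,\infty)$, the formula for $N'$ gives
\begin{equation}\label{square}
r^{1-2s}\Big(g'^2+\big(\lambda+\tfrac14r^2\big)g^2\Big)
=r^{1-2s}\Big(g'-\frac{\theta'}{\theta}g\Big)^2-\Big(\frac{Ng^2}{\theta}\Big)' .
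\end{equation}
If $g$ vanishes for large $r$, integration yields
\begin{equation}\label{mode}
\int_0^\infty\Big(g'^2+\big(\lambda+\tfrac14r^2\big)g^2\Big)r^{1-2s}\,dr
\ge d_sm_s(\lambda)\,g(0)^2 .
\end{equation}
For any other $g$ with finite left side, apply this to $\chi(r/R)g(r)$, where
$\chi$ is a smooth cut-off with $\chi(0)=1$, and let $R\to\infty$. Now take
$g(r)=\langle u(\cdot,r),H_\alpha\rangle$ and $\lambda=\lambda_\alpha$, and sum
over $\alpha$. By Parseval's identity and
$\|\nabla v\|^2=\sum_\alpha2|\alpha|\langle v,H_\alpha\rangle^2$, the result is
the first inequality of the theorem.

For the second, let $T_r$ be the operator with eigenvalues
$\theta_{s,\lambda_\alpha}(r)$ on the $H_\alpha$. By \eqref{theta2} it is an
integral of $e^{-tA}$ against a positive function, so Lemma~\ref{schur} applies
to it. The operator $B_r=2s\,d_s^{-1}r^{-2s}(I-T_r)$ has the multiplier
$$\frac{2s}{d_sr^{2s}}\int_0^r\tau^{2s-1}N(\tau)\,d\tau,$$
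which by Lemma~\ref{ode} lies in $[0,m_s(\lambda)]$ and tends to $m_s(\lambda)$
as $r\downarrow0$. For $\varepsilon>0$ the function $f^2/(\phi+\varepsilon)$ is
bounded, and Lemma~\ref{schur} with $h=f$ and $\psi=\phi+\varepsilon$ gives
$$\langle A_sf,f\rangle\ge\langle B_rf,f\rangle\ge
\int_{\R^n}\frac{f^2}{\phi+\varepsilon}\,B_r(\phi+\varepsilon)\,d\gamma .$$
As $r\downarrow0$, $B_r(\phi+\varepsilon)$ converges in $L^2(\gamma)$ to
$A_s\phi+\varepsilon m_s(\kappa n)\ge A_s\phi$. Therefore
$$\langle A_sf,f\rangle\ge\int_{\R^n}f^2\,\frac{A_s\phi}{\phi+\varepsilon}\,d\gamma .$$
Let $\varepsilon\downarrow0$ and apply monotone convergence separately on the
sets where $A_s\phi>0$ and $A_s\phi<0$.
\end{proof}

\section{Comparison with the original statements}\label{compare}

Here $0<s<1$, and we refer to the arXiv version of \cite{GMT} of December 2020.

\subsection{The weight and the extremal}
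Put $\nu_\pm=\mu_\pm+\frac12$ and $t=\rho+|x|^2$. In Theorem 1.2 and Section 4
of \cite{GMT} the weight is given as $K_{\nu_+}(t)/K_{\nu_-}(t)$, and the
extremal as a multiple of $f_0=e^{|x|^2/2}t^{-\nu}K_\nu(t)$ with $\nu=\nu_+$ or
$\nu_-$. Thus the order of $K$ is shifted by $\frac12$ and its argument is
doubled, compared with Theorem~\ref{hardy} above and with \cite{CRT}.

Neither formula can be kept. With that weight and $f=1$, \eqref{Kinfty} shows
that the right side of Hardy's inequality divided by the left side is
$$1+\frac{s(2-n)}{4\rho}+O(\rho^{-2}),\qquad\rho\to\infty,$$
so the inequality fails for $n=1$. Moreover, in no dimension can $f_0$ give
equality in a valid inequality $\langle U_sf,f\rangle\ge\int Wf^2d\gamma$ with
a bounded weight $W>0$. Indeed, the first variation would give
$f_0=U_s^{-1}(Wf_0)$. The exponent in \eqref{mehler} is bounded when $|y|\le1$
and the time lies between $\log(2+|x|)$ and $1+\log(2+|x|)$. So \eqref{inverse}
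would give $f_0(x)\ge c\,(2+|x|)^{s-1-n/2}$ with $c>0$, whereas $f_0$ has
Gaussian decay.

\subsection{The hypotheses of the trace inequality}
Theorem 1.1 of \cite{GMT} puts no sign condition on $\phi$, and uses the
coefficient $n/2$ in $a_s(A,u)$ for both operators. By \eqref{square} and
Lemma~\ref{ode}, the function $g=\theta$ gives equality in \eqref{mode}. Making
it constant near $0$, cutting it off and smoothing it, we see that
$d_sm_s(\lambda)$ is the infimum of the left side of \eqref{mode} over
$g\in C_0^\infty[0,\infty)$ with $g(0)=1$. Hence the infimum of $a_s(A,u)^2$
over such functions $u(x,r)=g(r)$ is $d_sm_s(\kappa n)$.

Now $m_s$ is strictly increasing, by Lemma~\ref{beta}. The sign-changing choice
$\phi=x_1$ would give the larger lower bound $d_sm_s(\kappa(n+2))$, so the sign
condition cannot be dropped. If the coefficient $n/2$ were used for $A=L$, the
infimum would be $d_sm_s(n/2)$, while $\phi=1$ would give the lower bound
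$d_sm_s(n)$. So the coefficient for $L$ must be $n$.

\begin{thebibliography}{99}

\bibitem{BDK} K. Bogdan, B. Dyda and P. Kim, Hardy inequalities and
non-explosion results for semigroups, \emph{Potential Anal.} 44 (2016),
229--247.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to
the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32
(2007), 1245--1260.

\bibitem{CRT} \'O. Ciaurri, L. Roncal and S. Thangavelu, Hardy-type
inequalities for fractional powers of the Dunkl--Hermite operator,
\emph{Proc. Edinb. Math. Soc.} 61 (2018), 513--544.

\bibitem{CH} M. Cowling and U. Haagerup, Completely bounded multipliers of the
Fourier algebra of a simple Lie group of real rank one, \emph{Invent. Math.}
96 (1989), 507--549.

\bibitem{F} P. J. Fitzsimmons, Hardy's inequality for Dirichlet forms,
\emph{J. Math. Anal. Appl.} 250 (2000), 548--560.

\bibitem{FGMT} R. L. Frank, M. d. M. Gonz\'alez, D. D. Monticelli and J. Tan,
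An extension problem for the CR fractional Laplacian, \emph{Adv. Math.} 270
(2015), 97--137.

\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, Hardy--Lieb--Thirring
inequalities for fractional Schr\"odinger operators, \emph{J. Amer. Math. Soc.}
21 (2008), 925--950.

\bibitem{FM} R. L. Frank and K. Merz, On Sobolev norms involving Hardy
operators in a half-space, arXiv:2303.05348.

\bibitem{GMT} P. Ganguly, R. Manna and S. Thangavelu, An extension problem,
trace Hardy and Hardy's inequalities for the Ornstein--Uhlenbeck operator,
\emph{Anal. PDE} 16 (2023), 1205--1244; arXiv:2012.08438.

\bibitem{GT1} N. Garofalo and G. Tralli, Feeling the heat in a group of
Heisenberg type, arXiv:2007.07708.

\bibitem{GT2} N. Garofalo and G. Tralli, A heat equation approach to
intertwining, arXiv:2011.10828.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of
Mathematical Functions}, Cambridge University Press, 2010.

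\bibitem{RT1} L. Roncal and S. Thangavelu, Hardy's inequality for fractional
powers of the sublaplacian on the Heisenberg group, \emph{Adv. Math.} 302
(2016), 106--158.

\bibitem{RT2} L. Roncal and S. Thangavelu, An extension problem and trace Hardy
inequality for the sublaplacian on $H$-type groups, \emph{Int. Math. Res. Not.}
2020, no. 14, 4238--4294; corrigendum, ibid. 2022, no. 12, 9598--9602.

\bibitem{U} W. Urbina-Romero, \emph{Gaussian Harmonic Analysis}, Springer, 2019.

\end{thebibliography}
\end{document}
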